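\documentclass[11pt]{article}
\usepackage{fullpage,times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\bx}{\bar x}
\newcommand{\by}{\bar y}
\newcommand{\bz}{\bar z}

\title{Largest Empty Boxes in Three Dimensions:\\ Breaking the Quadratic Barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We show that a maximum-volume empty axis-aligned box amidst $n$ points in $\R^3$ can be found in $O(n^{1.98+\eps})$ expected time. This is the first truly subquadratic algorithm for the problem; the best published bound was $O(n^{5/2+\eps})$, due to Chan [SoCG'21]. The algorithm views the problem as a join of eight relations, one per octant, and its analysis rests on a new inequality for submodular functions. It does not use fast matrix multiplication.

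We also give a reduction from triangle detection, which yields a conditional lower bound near $n^{3/2}$ for combinatorial algorithms.
\end{abstract}

\section{Introduction}

We study the three-dimensional case of a classical problem:

\begin{problem}\label{prob:leb}
\emph{(Largest Empty Box)}\ \
Given a set $P$ of $n$ points inside a box\footnote{All boxes are axis-aligned. We use the real RAM with constant-degree algebraic operations. The constant $\eps>0$ is arbitrarily small, and $\widetilde O$ hides polylogarithmic factors.} $B_0\subset\R^3$, find an open box of maximum volume that lies in $B_0$ and contains no point of $P$.
\end{problem}

The planar version goes back to Naamad, Lee, and Hsu~\cite{NLH}. Chazelle, Drysdale, and Lee~\cite{CDL} solved it in near-linear time, with later improvements by Aggarwal and Suri~\cite{AS} and Chan~\cite{Chan21}. When $B_0$ is the unit cube, the optimal volume is the \emph{dispersion} of $P$, a standard measure of how evenly a point set is spread.

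Three dimensions have proved much harder. The early algorithms~\cite{DS,BK} enumerate all maximal empty boxes, of which there can be $\Theta(n^3)$~\cite{KRSV}. Dumitrescu and Jiang~\cite{DJ} asked whether the exponent $3$ can be lowered, and gave an approximation algorithm with running time near $n^{5/3}$. Chan~\cite{Chan21} answered their question with an $O(n^{5/2+\eps})$-time algorithm. To our knowledge, no faster exact algorithm has been published.

We obtain an exact Las Vegas algorithm with expected running time $O(n^{1.98+\eps})$; see Table~\ref{tbl}. Quadratic time is a natural obstacle here. There are $\Theta(n^2)$ ways to place the top and the bottom of the box, so any method that visits all of them takes quadratic time, however quickly it solves the planar problem that remains.

\begin{table}[ht]
\centering
\begin{tabular}{l|cccc}
 & \cite{DS,BK} & \cite{Chan21} & new upper bound & new conditional lower bound\\\hline
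time & $n^3$ & $n^{2.5}$ & $n^{1.98}$ & $n^{1.5}$ \rule{0pt}{1.2em}
\end{tabular}
\caption{Bounds for Problem~\ref{prob:leb}, ignoring $n^{\eps}$ factors.}\label{tbl}
\end{table}

\paragraph{Connection to join queries.}
As in earlier work~\cite{Chan21}, we may assume that the box contains the origin. Split the points by the median plane orthogonal to the $x$-axis. The optimal box either lies on one side, where we recurse, or crosses the plane. Doing the same for the other two axes reduces Problem~\ref{prob:leb}, with an $O(\log^3n)$ overhead, to the following.

\begin{problem}\label{prob:origin}
\emph{(Origin-Restricted Version)}\ \
Solve Problem~\ref{prob:leb} among the boxes that contain the origin.
\end{problem}

Such a box is described by its extents in the six directions $I=\{x,\bx,y,\by,z,\bz\}$, where a bar marks the negative direction. An \emph{octant} is a set of three directions, one from each axis. The points in an octant constrain only its three extents. We turn each constraint into a relation of size $O(n)$ on dyadic intervals, so that empty boxes arise from the join of eight relations. (Dyadic boxes were used for joins in~\cite{Tetris}.)

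The join is too large to compute. We instead compute tables of partial solutions, until the logarithms of their sizes form an almost submodular function. This technique is due to Marx~\cite{Marx} and was developed in~\cite{PANDA,Jaguar}. By itself it does not handle an objective such as volume, which couples all six extents. For that we have two geometric subroutines, which find the best box that can be assembled from two, or three, independent lists.

Our main contribution is to prove that one of the two subroutines always applies in subquadratic time (Lemma~\ref{lem:key}). The proof exploits the monotonicity of the constraints, through a property of antichains observed by Engel, Mitsis, Pelekis, and Reiher~\cite{EMPR} and a KKM-type covering argument.

\paragraph{Conditional lower bounds.}
Giannopoulos, Knauer, Wahlstr\"om, and Werner~\cite{GKWW} proved that the largest empty box problem is W[1]-hard with respect to the dimension, which gives no bound in dimension three. In Section~\ref{sec:lb} we encode a graph with $\nu$ vertices by $O(\nu^2)$ points in $\R^3$. An exponent below $3/2$ for Problem~\ref{prob:leb} would then give truly subcubic triangle detection. This is conjectured to be impossible for ``combinatorial'' algorithms~\cite{VW}, an informal class that excludes algebraic methods such as fast matrix multiplication.

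\section{Algorithm}\label{sec:alg}

We now solve Problem~\ref{prob:origin}. Let $\eps\le0.01$, and let $\delta>0$ be a constant that is sufficiently small in terms of $\eps$. To \emph{guess} means to try all possibilities; we return the best box found over all guesses.

\paragraph{Two subroutines.}
The first subroutine uses lower envelopes as in~\cite{Chan21}, combined with standard random sampling.

\begin{lemma}\label{lem:two}
Let $A,B\subset\R^3$ have sizes $p,q$, with $\alpha_k+\beta_k>0$ for all $\alpha\in A$, $\beta\in B$, and $k$. We can maximize $\prod_{k=1}^3(\alpha_k+\beta_k)$ over $A\times B$ in $O((pq)^{2/3+\delta}+(p+q)^{1+\delta})$ expected time.
\end{lemma}
\begin{proof}
Translate $A$ and $B$ by opposite vectors so that all coordinates are positive. We first decide whether the maximum exceeds a given $v$. By symmetry assume $p\ge q$. The question is whether some point $\alpha$ lies above one of the surfaces $\alpha_3=v/((\alpha_1+\beta_1)(\alpha_2+\beta_2))-\beta_3$.

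Sample $k$ surfaces, for a large constant $k$. The lower envelope of $k$ bivariate algebraic functions of bounded degree has complexity $O(k^{2+\delta})$~\cite{Sharir}. Hence the region below it splits into $O(k^{2+\delta})$ vertical prisms of constant complexity. By the $\eps$-net theorem~\cite{HW}, with probability at least $1/2$ every prism has only $O((q/k)\log k)$ surfaces passing below its ceiling; we resample until this holds. If some point is above the envelope, the answer is yes. Otherwise we recurse in each prism, on groups of at most $\lceil p/k^2\rceil$ points. The expected time satisfies
\[
D(p,q)\le O(k^{2+\delta})\,D\bigl(\lceil p/k^2\rceil,\,O((q/k)\log k)\bigr)+O(p+q),
\]
with $D(p,q)=O(p)$ for bounded $q$. The stated bound follows by induction.

An instance splits into four instances with both sets halved. Chan's randomized technique~\cite{Chan99}, which applies to problems that decompose in this way, therefore solves the optimization problem within the same expected bound.
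\end{proof}

The second subroutine is an instance of the monotonicity of supermodular maximizers~\cite{Topkis}. Throughout, $\vee$ and $\wedge$ denote coordinatewise maximum and minimum.

\begin{lemma}\label{lem:three}
Given three lists of total size $m$, holding pairs of positive extents for $(x,\by)$, $(y,\bz)$, and $(z,\bx)$ respectively, we can choose one pair from each list so as to maximize the volume, in $\widetilde O(m)$ time.
\end{lemma}
\begin{proof}
Discard dominated pairs and sort each list, so that the first entry increases and the second decreases. Let $f(j)$ be the logarithm of the volume for the index triple $j$. It is a sum of three terms $\log(\alpha+\beta)$, with $\alpha$ increasing in one index and $\beta$ decreasing in another. Hence $f(j\vee j')+f(j\wedge j')\ge f(j)+f(j')$.

Fix the first index at its median and maximize recursively over the other indices, obtaining $j^*$. If $j_1<j_1^*$, then $f(j\vee j^*)\le f(j^*)$, and so $f(j\wedge j^*)\ge f(j)$. The lower half may thus be restricted to $j\le j^*$, and likewise the upper half to $j\ge j^*$. At each level of this recursion the ranges have total length $O(m)$. With three indices we make $O(m\log^2m)$ comparisons of volumes.
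\end{proof}

\paragraph{Certificates.}
We may assume that each extent is determined by an input coordinate or a wall of $B_0$. Sort the candidate extents in each direction, and repeat the largest until there are $N=2^b$ of them, where $n<N\le2n$. A box is now a vector $a\in[N]^I$. Fix an optimal one, $a^*$.

Assign each point to an octant whose closure contains it. The box $a$ avoids the points of octant $T$ iff $a|_T$ lies in a certain down-closed set $D_T\subseteq[N]^T$. This set has $O(n)$ maximal elements, computable in $\widetilde O(n)$ time: sweep one coordinate and maintain a planar staircase, which gains at most two corners per point. Membership in $D_T$ takes $\widetilde O(1)$ time by range searching.

A \emph{resolution} is a vector $c\in[0,1]^I$. When all $c_ib$ are integers, a \emph{$c$-cell} is a product of dyadic intervals of $[N]$ with lengths $N^{1-c_i}$. We write $c[i{\gets}0]$ for $c$ with entry $i$ set to zero.

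A \emph{certificate} for $T$ is an inclusion-maximal product of three dyadic intervals inside $D_T$. We regard it as a cell whose resolution is zero outside $T$. For each $T$, choose a certificate containing $a^*$ and guess its resolution $t_T$. There are polylogarithmically many guesses in all. Let $C_T$ be the set of all certificates for $T$ with resolution $t_T$. A cell is \emph{$T$-safe} if it lies in a member of $C_T$. If a cell is safe for all eight octants, its top corner is an empty box. If it also contains $a^*$, that box is optimal.

\begin{lemma}\label{lem:cert}
\emph{(a)} The set $C_T$ has size $O(n)$ and is computable in $\widetilde O(n)$ time.

\emph{(b)} Let $\emptyset\ne\tau\subseteq T$, and let $\ell\le t_T$ agree with $t_T$ outside $\tau$. The $\ell$-cells that contain members of $C_T$ can be partitioned, in $\widetilde O(n)$ time, into parts indexed by $i\in\tau$, so that within part $i$ the interval in direction $i$ is determined by the other intervals.
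\end{lemma}
\begin{proof}
(a) A certificate lies below some maximal element of $D_T$. It is then a product of maximal dyadic intervals of three prefixes of $[N]$, and a prefix has at most one such interval of each length. So each maximal element gives at most one candidate, which we test by three membership queries.

(b) No two distinct members $Q,Q'$ of $C_T$ satisfy $Q\le Q'$ in every direction. Otherwise some $Q_i$ precedes $Q_i'$, and replacing $Q_i$ by its dyadic parent keeps $Q$ inside $D_T$, contrary to maximality. Hence, among our $\ell$-cells that agree outside $\tau$, none precedes another strictly in all directions of $\tau$.

Now follow~\cite{EMPR}. For each $i\in\tau$ in turn, move to part $i$ the first remaining cell on every line in direction $i$. If a cell survived all rounds, then going backward through the rounds would produce a cell preceding it strictly in all directions of $\tau$.
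\end{proof}

\paragraph{Building the tables.}
In direction $i$, allow as resolutions the multiples of $\lceil\delta b\rceil/b$ in $[0,1]$ and the values $t_{T,i}$. Let $\Lambda$ be the resulting grid of resolutions; it has constant size. For each triple $(T,\tau,\ell)$ as in Lemma~\ref{lem:cert}(b) with $\ell\in\Lambda$, guess the part that contains the cell of $a^*$.

Put $\kappa=1.98+2\eps$. For some $c\in\Lambda$ we keep a \emph{table} $R_c$ of fewer than $N^\kappa$ $c$-cells. Set $h(c)=\log_N|R_c|$, or $h(c)=\kappa$ if there is no table. When all guesses are right, every table contains the cell of $a^*$; a branch is abandoned if a table becomes empty. We start with the one-cell table $R_0$ and with $R_{t_T}=C_T$ (keeping either table if two resolutions coincide).

The algorithm works in rounds. For resolutions $s\le u$ that have tables, call an $s$-cell \emph{$u$-heavy} if it contains more than $N^{h(u)-h(s)+\delta}$ cells of $R_u$. There are at most $N^{h(s)-\delta}$ such cells. For every such pair we guess whether the $s$-cell of $a^*$ is $u$-heavy. If some guess says yes, we replace that $R_s$ by the $u$-heavy cells and end the round. Otherwise we consider four ways to make a new table from existing ones:
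\begin{enumerate}
\item \emph{Coarsen} $R_c$ to a resolution $c'\le c$. The size is at most $N^{h(c)}$.
\item \emph{Subdivide} $R_c$ to a resolution $c'\ge c$. The size is at most $N^{h(c)+\|c'-c\|_1}$.
\item \emph{Extend} $R_{\ell[i\gets0]}$ to resolution $\ell$ by lookup, where $i$ is the part guessed for $(T,\tau,\ell)$. The size is at most $N^{h(\ell[i\gets0])}$.
\item \emph{Join} $R_u$ and $R_w$, where $s=u\wedge w$ also has a table. That is, in each $s$-cell that is not $u$-heavy, intersect all pairs of a $u$-cell and a $w$-cell. This gives at most $N^{h(u)+h(w)-h(s)+\delta}$ cells of resolution $u\vee w$.
\end{enumerate}
If one of these size bounds would lower the value of $h$ at the target resolution by at least $\delta$, we perform that operation and end the round. If none would, we stop. Every round but the last lowers a value of $h$ by $\delta$. So there are $O(1)$ rounds and $O(1)$ branches, each taking $\widetilde O(N^\kappa)$ time.

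Extend the final $h$ to $[0,1]^I$ by rounding down to $\Lambda$. The following properties hold up to additive error $O(\delta)$:
\begin{enumerate}
\item[(P1)] $h(0)=0$; if $c\le c'$, then $h(c)\le h(c')\le h(c)+\|c'-c\|_1$; and $h(u\vee w)+h(u\wedge w)\le h(u)+h(w)$ for all $u,w$.
\item[(P2)] $h(t_T)\le1$ for every octant $T$.
\item[(P3)] If $\emptyset\ne\tau\subseteq T$ and $\ell\le t_T$ agrees with $t_T$ outside $\tau$, then $h(\ell)=h(\ell[i{\gets}0])$ for some $i\in\tau$.
\end{enumerate}
Indeed, (P2) follows from Lemma~\ref{lem:cert}(a), and the rest says that no operation applies. When a needed table is missing, the inequality follows from $h\le\kappa$ and monotonicity. For example, if $u\wedge w$ has no table, then $h(u),h(w)\ge\kappa-\delta$.

An \emph{$\eta$-profile} is any function $h:[0,1]^I\to[0,2]$, together with eight resolutions $t_T$ that vanish outside $T$, satisfying (P1)--(P3) up to additive error $\eta$.

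\paragraph{Plans.}
A \emph{two-part plan} is a pair of resolutions $u,w$ such that every $t_T$ is at most $u$ or at most $w$. Its \emph{cost} is
\[
\max\bigl\{h(u),\ h(w),\ \tfrac23(h(u)+h(w))-\tfrac13h(u\wedge w)\bigr\}.
\]
A \emph{three-part plan} consists of a partition of $I$ into pairs $e_1,e_2,e_3$, each using two different axes, and resolutions $s\le u_1,u_2,u_3$. We require that $u_k$ agrees with $s$ outside $e_k$, and that every $t_T$ is at most some $u_k$. Its cost is $\max_kh(u_k)$. Up to symmetry, the pairs are those of Lemma~\ref{lem:three}.

The next lemma is the heart of the paper. It is proved in Section~\ref{sec:plan}.

\begin{lemma}\label{lem:key}
For every $\eps>0$ there is an $\eta>0$ such that every $\eta$-profile has a plan of cost at most $1.98+\eps$.
\end{lemma}

\paragraph{Executing a plan.}
Rounding a plan down to $\Lambda$ gives a plan of the same cost, so we can find a plan as in Lemma~\ref{lem:key} by enumeration. Its cost is below $\kappa-\delta$, so all the tables needed below exist. From each table $R_u$ of the plan, delete the cells that are not $T$-safe for some $T$ with $t_T\le u$.

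For a two-part plan, let $s=u\wedge w$, and consider each cell of $R_s$ that is neither $u$-heavy nor $w$-heavy. Any $u$-cell and any $w$-cell inside it intersect in a cell that is safe for all octants. Each extent of the top corner is supplied by whichever of the two has the finer resolution in that direction. So each side length is the sum of a contribution of the $u$-cell and one of the $w$-cell, and Lemma~\ref{lem:two} finds the best pair. Up to a factor $N^{O(\delta)}$, the total time is
\[
N^{h(s)}\Bigl(N^{\frac23(h(u)+h(w)-2h(s))}+N^{h(u)-h(s)}+N^{h(w)-h(s)}\Bigr),
\]
whose exponent is the cost of the plan.

For a three-part plan, group the three tables by $s$-cell. Within a group, any three cells, one from each table, intersect in a cell that is safe for all octants, and the $k$-th cell supplies the extents in $e_k$. Lemma~\ref{lem:three} finds the best triple in time near-linear in the size of the group.

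Every branch reports only empty boxes, and the branch with the right guesses reports an optimal one. The total expected time is $\widetilde O(N^{\kappa+O(\delta)})$. After rescaling $\eps$, we have:

\begin{theorem}
For any constant $\eps>0$, the largest empty box amidst $n$ points in $\R^3$ can be computed in $O(n^{1.98+\eps})$ expected time.
\end{theorem}

\section{Existence of a Cheap Plan}\label{sec:plan}

This section proves Lemma~\ref{lem:key}. Until the last paragraph we consider a $0$-profile. We write $\opt$ for the infimum of the costs of its plans, and show that $\opt\le1.98$.

Think of $h(c)$ as the price of locating $a^*$ at resolution $c$. We refine $c$ for as long as the price is repaid by progress on the three most expensive octants. When no such refinement exists, the remaining octants form one of a few configurations, which we handle directly.

\paragraph{Closures and covers.}
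By (P1) there is a largest $c'\ge c$ with $h(c')=h(c)$. Denote it by $\cl(c)$, and call $c$ \emph{closed} if $c=\cl(c)$. Submodularity gives the following rule: if $\ell'\le\ell$ and $h(\ell')=h(\ell)$, then every closed resolution above $\ell'$ is above $\ell$. In particular, $\cl$ is monotone. Applying the rule to (P3) with $|\tau|=1$ gives:
\begin{enumerate}
\item[(F)] A closed resolution that is at least $t_T$ in two directions of $T$ is at least $t_T$.
\end{enumerate}

For an octant $T$, put $V_c(T)=\cl(c\vee t_T)$, and define its \emph{residual} as $r_c(T)=h(c\vee t_T)-h(c)$. For $c'\ge c$, submodularity applied to $c'$ and $V_c(T)$ gives
\begin{equation}\label{eq:drop}
r_c(T)-r_{c'}(T)\ \ge\ h(c'\wedge V_c(T))-h(c)\ \ge\ 0.
\end{equation}

Say that $G$ \emph{covers} $T$ at $c$ if $t_T\le V_c(G)$. This relation is transitive, and it persists when $c$ increases. A \emph{cover} at $c$ is a set $\GG$ of octants such that every octant is covered by a member of $\GG$. We write $r_1\ge r_2\ge\cdots$ for the residuals of the members, padded with zeros, and put
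\[
\sigma=r_2+r_3,\qquad \Psi=r_1+\sigma/3,\qquad \Phi=0.9\,r_1+0.54\,\sigma .
\]

Split a cover into two groups. Let $u$ be the closure of the join of $c$ with the $t_G$ of the first group, and define $w$ likewise for the second. Then $(u,w)$ is a two-part plan. If $h(u)$, $h(w)$, $h(u\wedge w)$ exceed $h(c)$ by $\alpha$, $\beta$, $m\ge0$ respectively, then
\begin{equation}\label{eq:split}
\opt\ \le\ h(c)+\max\{\alpha,\ \beta,\ \tfrac23(\alpha+\beta)-\tfrac13m\}.
\end{equation}

\paragraph{Two easier cases.}
The first lemma is useful when one residual dominates, and the second when few octants remain.

\begin{lemma}\label{lem:dom}
For any cover at $c$, we have $\opt\le h(c)+\max\{r_1,\rho,\frac23(r_1+\rho)\}$, where $\rho=r_2+r_3+r_4+r_5$.
\end{lemma}
\begin{proof}
Let the first group be the member with residual $r_1$. In the second group, choose for each $i\in\{y,\by,z,\bz\}$ a member $G$ maximizing $t_{G,i}$. By (F), the closure of the join of $c$ with these at most four $t_G$ is all of $w$. So $\beta\le\rho$ in~\eqref{eq:split}.
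\end{proof}

\begin{lemma}\label{lem:3cover}
For a cover at $c$ with three members, we have $\opt\le h(c)+\Psi$.
\end{lemma}
\begin{proof}
Let $G_i$ have residual $r_i$, and let $(i,j,k)$ range over the permutations of $(1,2,3)$. Among all $c^*\ge c$ and $g_1,g_2,g_3\ge0$ with
\[
h(c^*)=h(c)+g_1+g_2+g_3,\qquad r_{c^*}(G_i)\le r_i-g_j-g_k,
\]
choose a solution that maximizes $h(c^*)$, with $c^*$ closed. It exists by compactness. Put $V_i=V_{c^*}(G_i)$, so that $h(V_i)\le h(c)+r_i+g_i$. We have $V_j\wedge V_k=c^*$. Otherwise, by~\eqref{eq:drop}, we could replace $c^*$ by $V_j\wedge V_k$ and add the increase in $h$ to $g_i$.

Suppose that $r_i+g_i>\Psi$ for some $i$. Use the plan $u=V_c(G_i)$, $w=V_j\vee V_k$. Here
\[
h(w)-h(c)\le g_1+g_2+g_3+r_{c^*}(G_j)+r_{c^*}(G_k)\le r_j+r_k-g_i<\tfrac23\sigma .
\]
The cost is at most $h(c)+\max\{r_1,\frac23\sigma,\frac23r_1+\frac49\sigma\}$, which is at most $h(c)+\Psi$ because $\sigma\le2r_1$.

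Otherwise $h(V_i)\le h(c)+\Psi$ for all $i$. The sets $e_i$ of directions in which $V_i$ exceeds $c^*$ are disjoint. By (F), a nonempty $e_i$ contains two directions of $G_i$. So if all three are nonempty, then $s=c^*$ and $u_i=V_i$ form a three-part plan of cost at most $h(c)+\Psi$. If instead $V_k=c^*$, then $(V_i,V_j)$ is a two-part plan. Since $g_i+g_j\le r_k$, the last term of its cost is at most
\[
h(c)+g_1+g_2+g_3+\tfrac23(r_i+r_j-g_i-g_j-2g_k)\le h(c)+\tfrac23(r_i+r_j)+\tfrac13r_k\le h(c)+\Psi.\qedhere
\]
\end{proof}

\paragraph{Choosing a resolution.}
Fix $\gamma>0$ and suppose, for a contradiction, that $\opt>1.98+\gamma$. To avoid ties among residuals we smooth $\Phi$. For a cover with at least three members, put
\[
\widetilde\Phi=\frac1M\ln\sum_{(G,G',G'')}\exp\Bigl(M\bigl(0.9\,r_c(G)+0.54\,r_c(G')+0.54\,r_c(G'')\bigr)\Bigr),
\]
where the sum is over ordered triples of distinct members and $M=(\ln336)/\gamma$. There are at most $336$ terms, so $\Phi\le\widetilde\Phi\le\Phi+\gamma$.

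Consider the pairs $(c,\GG)$ in which $\GG$ is a cover at $c$ with at least three members and
\[
h(c)+\max\{\widetilde\Phi,r_1\}\le1.98+\gamma .
\]
They form a compact set. By (P2), it contains the pair with $c=0$ and all eight octants. Choose a pair maximizing $h(c)$, with $c$ closed, and then with $|\GG|$ as small as possible. From now on we omit the subscript $c$. Our assumption gives
\begin{equation}\label{eq:contra}
\opt>h(c)+\max\{\Phi,r_1\}.
\end{equation}

If $\sigma\le r_1/4$, then $\rho\le2\sigma\le r_1/2$, and Lemma~\ref{lem:dom} contradicts~\eqref{eq:contra}. Hence $\sigma>r_1/4$, and so $\widetilde\Phi>r_1$.

If $|\GG|\le4$ and $\sigma\le r_1/2$, then $\rho\le\frac32\sigma\le r_1$ and $\frac23(r_1+\rho)\le\frac23r_1+\sigma\le\Phi$, again a contradiction. So if $|\GG|\le4$, then $\sigma>r_1/2$, and
\begin{equation}\label{eq:zeta}
\zeta:=\tfrac32(\Phi-\Psi)=0.31\,\sigma-0.15\,r_1>0 .
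\end{equation}
Lemma~\ref{lem:3cover} now rules out $|\GG|=3$. Thus $|\GG|\ge4$, and by minimality no member covers another.

Call direction $i$ \emph{live} for $G$ if $t_{G,i}>c_i$. By (F), each member has at least two live directions. It is a \emph{link} if it has two, and \emph{full} if it has three. If $i$ is live for a link $L$, then $t_{L,i}>t_{G,i}$ for every other member $G$, since otherwise $G$ would cover $L$ by (F). This has two consequences. Distinct links have disjoint live sets. Also, no other member contains both live directions of $L$, since $L$ would cover it.

\paragraph{No refinement is profitable.}
Give each member the \emph{weight} $\lambda(G)=\partial\widetilde\Phi/\partial r(G)$. The weight vector is a convex combination of vectors with nonzero entries $0.9$, $0.54$, $0.54$. So the weights sum to $1.98$, and each lies in $[0,0.9]$.

\begin{claim}\label{cl:steps}
\emph{(a)} For each direction $i$, the members for which $i$ is live have total weight at most $1$.

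\emph{(b)} For each link $L$, the members $H$ such that $V(H)$ exceeds $c$ in some live direction of $L$ have total weight at most $1$.

\emph{(c)} Let $G=\{i,j,k\}$ be full. Let $\mu_0$ be the weight of the members with no live direction in $G$, and $\mu_i$ the weight of those whose only live direction in $G$ is $i$. Then
\[
\mu_0+\max\{\mu_i,\ \mu_j,\ \mu_k,\ (\mu_i+\mu_j+\mu_k)/2\}\ge0.98 .
\]
\end{claim}
\begin{proof}
Consider a small step from $c$ to $c+d$, with $d\ge0$ and $d\ne0$. Its price $q=h(c+d)-h(c)$ is positive because $c$ is closed, and every residual drops by between $0$ and $q$. Suppose that, for a fixed $\xi>0$, there are arbitrarily small steps whose weighted total drop is at least $(1+\xi)q$. Such a step changes $h+\widetilde\Phi$ by at most $-\xi q+O(q^2)<0$, and keeps $\widetilde\Phi>r_1$. This contradicts the maximality of $h(c)$.

For (a), step in direction $i$ alone. By~\eqref{eq:drop}, every member counted drops by $q$.

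For (b) and (c), let $\tau$ be the live set of the given member $G$. Let $\Delta$ be the simplex of steps $d$ supported on $\tau$ with a fixed small value of $\|d\|_1$. For $i\in\tau$, put
\[
K_i=\{d\in\Delta:\ h(c+d)=h(c+d[i{\gets}0])\}.
\]
This set is closed and contains the facet $d_i=0$. The sets $K_i$ cover $\Delta$: apply (P3) to the $\ell$ that equals $c+d$ on $\tau$ and $t_G$ elsewhere. Therefore they have a common point $d$. (This is a form of the KKM lemma. Without a common point, the normalized distances to the $K_i$ would map $\Delta$ continuously to its boundary and each facet into itself, which is impossible.)

For this $d$, omitting any one entry does not lower the price $q$. In (b), each of the two entries therefore has price $q$ on its own. By~\eqref{eq:drop}, every member counted drops by $q$.

In (c), a member with two live directions in $G$ drops by $q$. Let $(1-a_i)q$ be the price of entry $i$ alone. A member for which $i$ is live drops by at least this amount. We have $a_i\ge0$, and $a_i+a_j\le1$ by submodularity. So the weighted total drop is at least
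\[
\bigl(1.98-\mu_0-a_i\mu_i-a_j\mu_j-a_k\mu_k\bigr)\,q .
\]
The vector $(a_i,a_j,a_k)$ is dominated by a convex combination of $(\frac12,\frac12,\frac12)$ and a unit vector, and (c) follows.
\end{proof}

\paragraph{The remaining configurations.}
These inequalities leave very few possibilities for $\GG$.

\begin{claim}\label{cl:config}
Up to symmetry, $\GG$ consists of one of the following:
\begin{enumerate}
\item[\rm(I)] the four full members $xyz$, $xy\bz$, $\bx\by z$, $\bx\by\bz$;
\item[\rm(II)] two links with live sets $\{x,y\}$ and $\{\bx,z\}$, and the full members $x\by\bz$ and $\bx\by\bz$;
\item[\rm(III)] three links with live sets $\{x,\by\}$, $\{y,\bz\}$, $\{z,\bx\}$, and the full member $xyz$. In this case, for each link $L$, the resolution $V(L)$ exceeds $c$ only in the live directions of $L$.
\end{enumerate}
\end{claim}
\begin{proof}
We distinguish cases by the number of links, and refer to the parts of Claim~\ref{cl:steps}.

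\emph{No link.} View the octants as the vertices of a cube, giving non-members weight $0$. By (a), every face has weight at most $1$. For a member $G$, the number $\mu_0$ in (c) is the weight of its antipode, and the $\mu_i$ are the weights of the antipode's neighbors. The three faces through the antipode give $3\mu_0+2\sum_{i\in G}\mu_i\le3$. Hence
\[
\mu_0+\tfrac12\textstyle\sum_{i\in G}\mu_i\le(3+\mu_0)/4\le0.975 .
\]
By (c), some edge at the antipode of $G$ has weight at least $0.98$. Call such edges \emph{big}; both of their endpoints have weight at least $0.08$.

Fix a big edge $e$, and let $\bar e$ be the antipodal edge. Every vertex outside $e\cup\bar e$ shares a face with $e$, and so has weight at most $0.02$. Thus no edge other than $e$ and $\bar e$ is big, and every member lies in $e\cup\bar e$. This is (I).

\emph{One link,} with live set $\{x,y\}$. By (b), $\bx\by z$ and $\bx\by\bz$ together weigh at least $0.98$. Every other full member contains $\bx$ or $\by$. By (a), the full members containing $\bx$ weigh at most $1$, and the remaining full members weigh at most $0.02$. The total is at most $0.9+1+0.02<1.98$, a contradiction.

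\emph{Two links} $L$ and $L'$, where $L$ has live set $\{x,y\}$. If $L'$ has live set $\{\bx,\by\}$, then it is the only member for which neither $x$ nor $y$ is live, contradicting (b). So we may assume that its live set is $\{\bx,z\}$. The possible full members are
\[
F=x\by\bz,\qquad F'=\bx\by\bz,\qquad E=x\by z,\qquad E'=\bx y\bz .
\]
By (b), $\lambda(L')+\lambda(F')\ge0.98$ and $\lambda(L)+\lambda(F)\ge0.98$. Hence $F$ and $F'$ are members of weight at least $0.08$, while $E$ and $E'$ weigh at most $0.02$.

Suppose that $E$ is a member. In (c) we have $\mu_0=\lambda(E')$, and the $\mu_i$ are the weights of $L$, $L'$, $F'$. The left side of (c) is then at most $\max\{0.92,\ (1.98+\mu_0-\lambda(F))/2\}\le0.96$, a contradiction. The same argument, with $F$ and $F'$ exchanged, excludes $E'$. This is (II).

\emph{Three links.} Their live sets are as in (III), so the only possible full members are $G=xyz$ and $G'=\bx\by\bz$. Suppose that both are members. Take a link $L$ with live directions $i\in G$ and $j\in G'$. Apply (P3) with $\tau=\{i,j\}$ to $t_L$, with these two entries lowered to $t_{G,i}$ and $t_{G',j}$. It shows that $V(G)$ reaches $t_{G'}$ in direction $j$, or $V(G')$ reaches $t_G$ in direction $i$. The same alternative occurs for two of the three links. By (F), one of $G,G'$ then covers the other, a contradiction. So there is exactly one full member.

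Finally, suppose that $V(L')$ exceeds $c$ in a live direction of another link $L$. Then (b) counts all members except the third link, for a weight of at least $1.08$, a contradiction.
\end{proof}

\paragraph{Finishing with four octants.}
We now know that $|\GG|=4$, so~\eqref{eq:zeta} holds. A \emph{junction} is a triple of distinct members $(J,O,P)$, together with two distinct directions $i,j\in J$, such that $t_{O,i}\ge t_{J,i}$ and $t_{P,j}\ge t_{J,j}$. Let $c^i$ be $c$ with entry $i$ raised to at least $t_{J,i}$, and define $c^j$ likewise. Put
\[
\theta=h(c^i)-h(c),\qquad X=h(c\vee t_O\vee t_J)-h(c).
\]
Submodularity and (F) give
\begin{equation}\label{eq:junction}
X\le r(O)+r(J)-\theta,\qquad X\le r(O)+r(P),\qquad h(c^j)-h(c)\ge r(J)-\theta .
\end{equation}

\begin{claim}\label{cl:junction}
Every junction has $\theta>\zeta$ and $X\le\Phi$.
\end{claim}
\begin{proof}
At $c^i$, the member $P$ covers $J$ by (F), so the other three members form a cover. The residual of $O$ has dropped by $\theta$. Let $\Psi'$ be the value of $\Psi$ for this cover. Lemma~\ref{lem:3cover} and~\eqref{eq:contra} give $\theta+\Psi'>\Phi$.

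Note that $\Psi'$ is one third of the sum of the three residuals plus two thirds of their maximum. Hence $\Psi'\le\Psi-\theta/3$, which gives $\theta>\zeta$. Moreover, if $r(O)=r_1$, then $\theta>r_1-r_2$. Otherwise the maximum would also drop by $\theta$, giving $\theta+\Psi'\le\Psi<\Phi$.

From~\eqref{eq:junction} we now obtain
\[
X\le r_1+r_2-\zeta,\qquad X\le r_1+r_3,\qquad X\le2r_2 .
\]
The second bound follows from $X\le r(O)+\min\{r(J),r(P)\}$. So does the third when $r(O)<r_1$; when $r(O)=r_1$, it follows from $\theta>r_1-r_2$.

If $r_2\le0.6\,r_1$, then $X\le2r_2\le0.876\,r_1+0.54\,r_2\le\Phi$. Otherwise, average the first two bounds with weights $1/3$ and $2/3$:
\[
X\le1.05\,r_1+0.23\,r_2+0.57\,r_3\le0.9\,r_1+0.51\,r_2+0.54\,r_3\le\Phi.\qedhere
\]
\end{proof}

In configuration (III), let $J$ be the full member and $L_1,L_2,L_3$ the links. Then $s=V(J)$ and $u_k=s\vee V(L_k)$ form a three-part plan. Taking $O=L_k$, and another link as $P$, gives a junction with $h(u_k)=h(c)+X$. So the plan costs at most $h(c)+\Phi$, contradicting~\eqref{eq:contra}.

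In the other configurations we split $\GG$ into two groups of the form $\{J,O\}$:
\begin{itemize}
\item In (I), the groups are the members containing $z$ and those containing $\bz$. In each group, $i$ is the common direction, and $J$ is a member with the smaller value of $t_{J,i}$.
\item In (II), the groups are the members for which $x$ is live and those for which $\bx$ is live. In each group, $i$ is that direction, $J$ is the full member, and $O$ is the link.
\end{itemize}
In both cases, the opposite group has a member $P$ containing the other two directions of $J$. As $J$ does not cover $P$, one of these directions $j$ has $t_{P,j}>t_{J,j}$. So each group gives a junction. We mark the data of the second one by primes.

Apply~\eqref{eq:split} to the two groups. We have $\alpha=X\le\Phi$ and $\beta=X'\le\Phi$. Since $c^j$ is below both $u$ and $w$, \eqref{eq:junction} gives $m\ge r(J)-\theta$, and likewise $m\ge r(J')-\theta'$. Using $r(J)+r(J')\ge r_3+r_4$, we get
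\begin{align*}
\tfrac23(\alpha+\beta)-\tfrac13m
&\le\tfrac23(r_1+r_2+r_3+r_4-\theta-\theta')-\tfrac16(r_3+r_4-\theta-\theta')\\
&\le\tfrac23(r_1+r_2)+r_3-\zeta\ \le\ 0.82\,r_1+0.36\,r_2+0.69\,r_3\ \le\ \Phi .
\end{align*}
This contradicts~\eqref{eq:contra} too. As $\gamma$ was arbitrary, every $0$-profile has $\opt\le1.98$.

\paragraph{Allowing errors.}
Suppose that Lemma~\ref{lem:key} fails for some $\eps$. Take a sequence of counterexamples with $\eta\to0$. By (P1) and the Arzel\`a--Ascoli argument, along a subsequence the functions converge uniformly and the vectors $t_T$ converge. The limit satisfies (P1) and (P2) exactly. It also satisfies (P3): approximate a given $\ell$ by vectors that are admissible for the profiles in the sequence, and pass to a subsequence with a fixed $i$. So the limit has a plan of cost less than $1.98+\eps$.

Assign each octant $T$ to a part of this plan that is above $t_T$. For a profile in the sequence, raise each part to include that profile's vectors $t_T$ for the assigned octants. In a three-part plan, entries that fall outside the part's pair $e_k$ are also included in $s$, and hence in all parts. These plans converge to the plan of the limit, so eventually they cost less than $1.98+\eps$. This contradiction proves Lemma~\ref{lem:key}.\qed

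\section{Conditional Lower Bound}\label{sec:lb}

We now encode triangle detection. Three octants that pairwise share one direction each select an edge, and the volume is large exactly when the three edges agree on their endpoints.

\begin{lemma}
Detecting a triangle in a graph with $\nu$ vertices reduces, in $O(\nu^2)$ time, to Problem~\ref{prob:leb} with $O(\nu^2)$ points.
\end{lemma}
\begin{proof}
Let the vertices be $1,\ldots,\nu$. Put $\xi=1/(100\nu^2)$, $e(k)=1+\xi k$, and $B_0=[-e(2\nu),e(2\nu)]^3$. Let $p(1)=0$, and $p(\alpha)=e(2\alpha-2)$ for $\alpha\ge2$. Let $g(\alpha,\beta)$ be the maximum of $e(2\nu-\alpha'-\beta')$ over all edges $\alpha'\beta'$ with $\alpha'\ge\alpha$ and $\beta'\ge\beta$, or $0$ if there is no such edge.

Take the three ordered octants $(x,y,z)$, $(x,\bz,\by)$, and $(y,\bz,\bx)$. In each, and for all vertices $\alpha,\beta$, place a point at distances $p(\alpha)$, $p(\beta)$, $g(\alpha,\beta)$ in the three directions.

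A box containing the origin avoids the points of one octant iff its three extents there are at most $e(2\alpha)$, $e(2\beta)$, $e(2\nu-\alpha-\beta)$ for some edge $\alpha\beta$. Sufficiency follows from the definition of $g$. For necessity, take the least $\alpha,\beta$ for which the first two bounds hold. Then the third extent is at most $g(\alpha,\beta)$, and the edge defining $g(\alpha,\beta)$ works.

A largest empty box containing the origin therefore comes from three edges $\alpha\beta$, $\alpha'\gamma$, $\beta'\gamma'$. Its extents in directions $x,y,\bz$ are $e(2\min\{\alpha,\alpha'\})$, $e(2\min\{\beta,\beta'\})$, $e(2\min\{\gamma,\gamma'\})$. Writing all six extents as $e(k)$, the integers $k$ lie in $[0,2\nu]$ and sum to
\[
S=6\nu-|\alpha-\alpha'|-|\beta-\beta'|-|\gamma-\gamma'| .
\]
By the choice of $\xi$, the volume lies between $8+4\xi S$ and $8+4\xi S+\xi$. A box not containing the origin has volume less than $8$. Hence the graph has a triangle iff the optimal volume is at least $8+24\xi\nu$.
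\end{proof}

\begin{theorem}
For any constant $0<\delta<1/2$, an $O(n^{3/2-\delta})$-time combinatorial algorithm for Problem~\ref{prob:leb} would give an $O(\nu^{3-2\delta})$-time combinatorial algorithm for triangle detection.
\end{theorem}

\section{Final Remarks}

We have shown that the largest empty box in three dimensions can be found in truly subquadratic time. The exact exponent remains open: for combinatorial algorithms it lies, conditionally, between $3/2$ and $1.98$.

The value $1.98$ comes from the analysis in Section~\ref{sec:plan}, and we have no example showing that it is tight. The algorithm searches over all plans, so a better constant in Lemma~\ref{lem:key} would immediately improve the time bound, with no change other than a lower value of $\kappa$.

The result is theoretical. The hidden constants are very large, and $\delta$ is obtained by a compactness argument. Randomization is used only in Lemma~\ref{lem:two}.

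Certificates and tables make sense in any constant dimension, but our classification of configurations is specific to three. It would be interesting to see what the approach gives for $d\ge4$, where Chan~\cite{Chan21} obtained $\widetilde O(n^{(5d+2)/6})$ time.

\end{document}
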